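\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Nash valuations on terminal singularities]
{Nash valuations on arc families of terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

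\begin{document}

\begin{abstract}
We show that every contact locus of a smooth germ is realized, component by
component, by the Nash families of an isolated terminal factorial
hypersurface singularity. As a consequence, in every sufficiently large
dimension there is such a singularity with a single Nash family whose divisor
is not the only exceptional divisor of any normal birational model. This
divisor is also the unique one computing the minimal log discrepancy, and it
is not a log canonical place of any log canonical pair.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In \cite{nash}, Nash attached a divisor to each family of arcs through a
singularity and asked for a description of these divisors by birational
geometry. The description he proposed, by essential divisors, fails in
dimension at least three \cite{i-k}, \cite{dF}, \cite{JK}. In the other
direction, de Fernex and Docampo \cite{dFD} proved that every exceptional
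divisor of a minimal model comes from a family of arcs. A terminal singularity
is its own minimal model, so their theorem gives no information there. Two
questions remain for this case:

\begin{enumerate}
\item
Are the families of arcs on a terminal singularity of a restricted kind?
\item
Is there at least some birational model whose exceptional divisors are exactly
the divisors of these families?
\end{enumerate}

We answer both questions in the negative, already for isolated factorial
hypersurface singularities. For the first, we prove that the components of an
arbitrary contact locus of a smooth germ are in bijection with the Nash
families of such a singularity, and we compute the graded rings of the
corresponding valuations (Theorem \ref{universal}). Thus the whole embedded
Nash problem at a smooth point is contained in the local Nash problem for
terminal hypersurfaces. For the second, we obtain a terminal singularity with
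only one Nash family, whose graded ring is not finitely generated (Theorem
\ref{main}). Hence no construction of a normal birational model, whether by a
minimal model program, a Nash blow-up or any other means, can have the Nash
divisors as its exceptional divisors for all singularities. In the same example
the minimal log discrepancy is not computed by any divisor which can be
extracted by itself.

The results have two limitations. The dimensions are large, and we do not
decide the second question in low dimensions. Nor do we determine the essential
divisors of our singularities.

The second section contains the definitions and the earlier results. In the
third section we prove the realization theorem. In the fourth section we apply
it to construct a Nash divisor which cannot be extracted.

Throughout, $k$ is an algebraically closed field of characteristic zero and a
variety is an integral separated scheme of finite type over $k$.

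\section{The local Nash problem and contact loci}

\begin{defn}
Let $X$ be a variety and $0\in X$ a closed point. We write $X_m$ for the scheme
of $m$-jets, $X_\infty$ for the arc space and $\pi_m$ for the truncation to
level $m$. For $m\leq\infty$, the closed subset of $X_m$ lying over $0$ is
denoted by $X_m^0$. A point $\alpha\in X_\infty$ with residue field $K$ is
identified with the arc $\Spec K[[t]]\to X$, and we put
$\ord_\alpha h=\ord_t\alpha^*h$.

Suppose that $0$ is an isolated singular point. The irreducible components of
$X_\infty^0$ are the {\it local Nash components} of $(X,0)$. If $\gamma$ is the
generic point of one of them, then $\gamma^*$ is injective on $\cO_{X,0}$ and
$\ord_\gamma=\ord_E$ for an essential divisor $E$ over $(X,0)$
(\cite[\S 2]{local}). We call $E$ a {\it Nash divisor} and $\ord_E$ a {\it Nash
valuation}. The local Nash problem asks whether every essential divisor is a
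Nash divisor and, more broadly, which divisors are.
\end{defn}

\begin{defn}
Let $(X,0)$ be a normal isolated singularity. A {\it Nash model} of $(X,0)$ is
a proper birational morphism $Y\to\Spec\cO_{X,0}$ from a normal scheme whose
exceptional prime divisors are exactly the Nash divisors.

For a $\bZ$-valued valuation $v$ with center $0$ we put
\[
\mathfrak a_i(v)=\{h\in\cO_{X,0}\mid v(h)\geq i\},\qquad
\gr_v=\bigoplus_{i\geq0}\mathfrak a_i(v)/\mathfrak a_{i+1}(v).
\]
The graded ring is unchanged if $\cO_{X,0}$ is replaced by the coordinate ring
of an affine neighborhood. We write $v\leq v'$ if $v(h)\leq v'(h)$ for all
$h\in\cO_{X,0}$.
\end{defn}

\begin{defn}\label{contact}
Let $R=k[y_1,\ldots,y_r]$ and $\bA=\Spec R$. A {\it contact locus} at the origin
is a set of the form
\[
C=\{\alpha\in\bA_\infty^0\mid \ord_\alpha f_i\geq m_i\ \ (i=1,\ldots,s)\},
\]
where $s\geq 1$, the $f_i\in R$ are non-zero and vanish at $0$, and the $m_i$ are
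positive integers. It is a closed cylinder, that is, the inverse image of a
closed subset of some $\bA_m$. So it has finitely many irreducible components,
and each is a cylinder. Their codimensions are taken in $\bA_\infty$. The generic
point $\alpha$ of a component defines a divisorial valuation $\ord_\alpha$
(\cite{ELM}), which we call the valuation of the component.
\end{defn}

The next lemma goes back to \cite{ELM} and \cite{dFEI}. We include the short
proof.

\begin{lem}\label{every}
Every divisorial valuation $w$ with center $0\in\bA$ is the valuation of a
component of a contact locus.
\end{lem}

\begin{proof}
By \cite{ELM} and \cite{dFEI}, the closure of the set of arcs with
$\ord_\alpha=w$ is an irreducible cylinder, and its generic point $\alpha_w$ has
valuation $w$. The local ring $\cO$ of $\bA_\infty$ at $\alpha_w$ is a
localization of a polynomial ring in finitely many variables over a field, hence
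Noetherian.

Let $I\subset\cO$ be generated by the coefficients of $t^j$ in $\alpha^*h$, for
all $h\in R\setminus\{0\}$ and $j<w(h)$. A generization $\beta$ of $\alpha_w$
satisfies $\ord_\beta\leq w$. If it lies in the zero set of $I$, then
$\ord_\beta=w$, and so $\beta=\alpha_w$. Thus $I$ is primary to the maximal
ideal. Finitely many $h$ suffice to generate $I$, and they define the required
contact locus.
\end{proof}

For a divisor $E$ over a normal hypersurface $X$ we write $a_E$ for its log
discrepancy. The minimal log discrepancy $\mld(0;X)$ is the infimum of the $a_E$
over all $E$ with center $0$. We use the following known formula. It combines
the codimension formula for maximal divisorial sets (\cite{dFEI}, based on
\cite{DL}) with the comparison of Mather discrepancy and usual discrepancy on a
hypersurface (\cite{EMY}).

\begin{prop}\label{formula}
Let $X=\{F=0\}\subset\bA^{n+1}$ be a normal hypersurface and $E$ a prime divisor
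on a resolution $Y$ of $X$. Let $\gamma_E\in X_\infty$ be the image of the
generic arc of $Y$ with origin on $E$, and let $e$ be the least order along $E$
of a partial derivative of $F$. Then, for all large $l$,
\[
\dim\overline{\{\pi_l(\gamma_E)\}}=(l+1)n-a_E-e.
\]
\end{prop}

\begin{say}
{\bf Known facts on Nash valuations.}
Nash divisors and essential divisors agree for surfaces, by Fern\'andez de
Bobadilla and Pe Pereira \cite{FP}, and for toric varieties, by Ishii and
Koll\'ar \cite{i-k}. Ishii \cite{local} proved the local statement for toric and
quasi-ordinary singularities. De Fernex and Wang \cite{dFW} treated higher Du Val
singularities, and compared families of arcs with families of jets. Among
terminal singularities, Nash valuations have been studied for the types $cA$,
$cA/r$ and $cAx/2$ in \cite{JK}, \cite{chen} and \cite{lin}.

A Nash model exists for a normal surface singularity and for an isolated toric
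singularity. It also exists for the counterexample of \cite{i-k} and for the
$cA_1$ counterexamples of \cite{JK}, where it is the blow-up of the point. On a
non-rational surface singularity the graded ring of an individual Nash valuation
need not be finitely generated, but the minimal resolution still extracts all
the Nash divisors together.

There are two general sufficient conditions for a valuation to be a Nash
valuation (\cite{dFD}): to be {\it terminal}, that is, exceptional on a minimal
model, or to be {\it minimal} for the order $\leq$. Bourqui, Langlois and
Mourtada \cite{BLM} found Nash valuations satisfying neither, on varieties with a
torus action of complexity one.

\noindent
{\bf Known facts on contact loci and finite generation.}
The description of the components of contact loci is called the embedded Nash
problem; see \cite{ELM} and \cite{embedded}. Our construction adds a function of
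new variables to a given function. The closest earlier use of this device is the
analysis of $xy=f$ by Johnson and Koll\'ar \cite{JK}. Lemma \ref{cone} below is,
in its first part, a special case of Musta\c t\u a's theorem \cite{mustata}, and
our count of jets follows \cite{EMY}.

The valuations on a smooth germ used in the fourth section were considered by
K\"uronya \cite{kuronya}. The irrational nef threshold in Lemma \ref{nonfg} is
due to Cutkosky \cite{cutkosky} and Cutkosky, Ein and Lazarsfeld \cite{CEL}.
Finally, Kawakita \cite{kawakita} gave a pair on a smooth surface for which no
divisor computing the minimal log discrepancy computes a log canonical
threshold. Our example has no boundary, and its divisor cannot be extracted at
all.
\end{say}

\section{The local Nash components of a terminal hypersurface singularity}

\noindent
We begin by cutting out a given contact locus with one function, in such a way
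that one value of its order is never taken.

\begin{lem}\label{gap}
Let $C\subset\bA_\infty^0$ be a contact locus. There are an integer $N\geq4$ and
a polynomial $f\in(y_1,\ldots,y_r)^2$ with finitely many critical points such
that, for every $\alpha\in\bA_\infty^0$,
\[
\ord_\alpha f>N\ \text{ if }\alpha\in C,\qquad
\ord_\alpha f<N\ \text{ if }\alpha\notin C.
\]
\end{lem}

\begin{proof}
Let $m\geq2$ be a common multiple of the $m_i$. After replacing $f_i$ by
$f_i^{m/m_i}$, we may assume that $m_i=m$ for all $i$. Put $a=sm$, $N=am$ and
\[
f=\sum_{i=1}^s f_i^{a+i}+\sum_{j=1}^r y_j^D,
\]
where $D$ exceeds both $N$ and the degree of the first sum. The top degree form
of $\partial f/\partial y_j$ is $Dy_j^{D-1}$, so $f$ has finitely many critical
points.

Take $\alpha\in\bA_\infty^0$ and put $o_i=\ord_\alpha f_i\geq1$. The terms $y_j^D$
have order greater than $N$, and so do the terms $f_i^{a+i}$ with $o_i\geq m$.
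This proves the first inequality. If $o_i<m$, then $f_i^{a+i}$ has order
\[
ao_i+io_i\leq(a+s)(m-1)=N-s.
\]
Here $0<io_i<a$, so division by $a$ recovers first $o_i$ and then $i$ from this
order. Hence the terms of order less than $N$ have distinct orders and cannot
cancel. This proves the second inequality.
\end{proof}

\begin{say}\label{notation}
Fix an integer $M>N$ and put $g=z_1^N+\cdots+z_M^N$. Introduce power series
$\zeta_j(t)=\sum_{l\geq0}\zeta_{jl}t^l$ with indeterminate coefficients, and write
\[
g(\zeta_1(t),\ldots,\zeta_M(t))=\sum_{l\geq0}g_lt^l.
\]
The polynomial $g_l$ involves only the $\zeta_{jl'}$ with $l'\leq l$. It is
homogeneous of degree $N$ when every $\zeta_{jl'}$ is given degree one. We
abbreviate $(\zeta_{10},\ldots,\zeta_{M0})$ to $\zeta_0$.
\end{say}

\begin{lem}\label{cone}
Let $B$ be a $k$-algebra which is a domain, let $0\leq L\leq\infty$, and let
$\varphi_l\in B$ for the integers $0\leq l\leq L$. Put
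\[
Q=B[\zeta_{jl}\mid l\leq L]/(g_l+\varphi_l\mid l\leq L).
\]
\begin{enumerate}
\item[(i)] The ring $Q$ is a domain and a non-zero free $B$-module.
\item[(ii)] If $B$ is of finite type and $L<\infty$, then
$\dim Q=\dim B+(L+1)(M-1)$.
\item[(iii)] If $\varphi_0=0$, then $B[\zeta_0]/(g_0)\to Q$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_L$ be the ring obtained for $B=k$ and all $\varphi_l=0$, and put
$J_L=\Spec Q_L$. For finite $L$ we show by induction that $J_L$ is an integral
complete intersection of dimension $(L+1)(M-1)$.

The open part $\zeta_0\neq0$ is the jet scheme of the punctured cone $g=0$. It is
smooth and irreducible of the stated dimension. If $L<N$, the closed part
$\zeta_0=0$ is an affine space of dimension $ML<(L+1)(M-1)$. If $L\geq N$, it is
$J_{L-N}\times\bA^{M(N-1)}$, which has dimension $(L+1)(M-1)-(M-N)$. On the other
hand $J_L$ is defined by $L+1$ equations in $M(L+1)$ variables, so every component
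has dimension at least $(L+1)(M-1)$. Therefore $J_L$ is an irreducible complete
intersection. Being generically reduced, it is integral. It follows that
$g_0,g_1,\ldots$ is a regular sequence and that $Q_\infty$ is a domain as well.

Now filter $Q$ by the degree in the $\zeta_{jl}$. The top degree forms $g_l$ of
the relations form a regular sequence in $B[\zeta_{jl}]$, so they generate the
ideal of all top degree forms. Hence the associated graded ring of $Q$ is
$B\otimes_kQ_L$. This is a domain because $k$ is algebraically closed, and each
of its graded pieces is free over $B$. This gives (i) and (ii).

The map in (iii) respects the filtrations, and it induces
$B\otimes_kQ_0\to B\otimes_kQ_L$ on the graded rings. The latter has a left
inverse, given by $\zeta_{jl}\mapsto0$ for $l>0$. This gives (iii).
\end{proof}

\begin{thm}\label{universal}
Let $C$ be a contact locus at the origin of $\bA=\bA^r$, with components
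$C_1,\ldots,C_b$ and valuations $w_1,\ldots,w_b$. Take $f$ and $N$ as in Lemma
\ref{gap}. For any $n\geq r+N$ put $M=n+1-r$ and
\[
X=\{f(y)+z_1^N+\cdots+z_M^N=0\}\subset\bA^{n+1}.
\]
\begin{enumerate}
\item[(i)]
The singularity $(X,0)$ is isolated, factorial and terminal, and
$\mld(0;X)\geq n+1-N$.
\item[(ii)]
It has exactly $b$ local Nash components $\mathcal C_1,\ldots,\mathcal C_b$, and the
projection to $\bA$ maps $\mathcal C_i$ onto $C_i$.
\item[(iii)]
The Nash valuation $v_i$ of $\mathcal C_i$ restricts to $w_i$, and
\[
\gr_{v_i}\simeq\gr_{w_i}\otimes_k k[z_1,\ldots,z_M]/(z_1^N+\cdots+z_M^N),
\qquad\deg z_j=1.
\]
Moreover $v_i\leq v_j$ if and only if $w_i\leq w_j$.
\item[(iv)]
If $C$ is irreducible, then $\mld(0;X)=\codim C+M-N$, and the Nash divisor is the
only divisor computing it.
\end{enumerate}
\end{thm}

\begin{proof}
Put $F=f+g$. Lemma \ref{cone}, with $B=R$ and $L=0$, shows that $X$ is integral.
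Its singular points satisfy $z=0$ and $df=0$, so they are finite in number. As
$n\geq4$, the ring $\cO_{X,0}$ is a complete intersection which is regular in
codimension three. It is therefore factorial, by Grothendieck's theorem
\cite[XI, Corollaire 3.14]{sga2}. We divide the rest into three steps.

{\bf Step 1}: The components.

Let $N\leq m\leq\infty$. Write an $m$-jet of $\bA^{n+1}$ through the origin as
$(\alpha,z)$, with $z_j=t\zeta_j(t)$. Then $g(z)=t^Ng(\zeta)$. Let $\varphi_l$ be the
coefficient of $t^{N+l}$ in $\alpha^*f$. The jet lies on $X$ if and only if
\begin{equation}\label{equations}
\ord_\alpha f\geq N\quad\text{and}\quad g_l+\varphi_l=0\ \ (0\leq l\leq m-N).
\end{equation}
By Lemma \ref{gap}, the first condition defines the closed set $\pi_m(C)$, whose
inverse image is $C$. The components of $\pi_m(C)$ are the $\pi_m(C_i)$.

Apply Lemma \ref{cone} with $L=m-N$ and with $B$ the reduced coordinate ring of
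$\pi_m(C_i)$. It shows that the part of $X_m^0$ over $\pi_m(C_i)$ is irreducible and
maps onto $\pi_m(C_i)$. None of these parts contains another, so they are the
irreducible components of $X_m^0$. For $m=\infty$ this is (ii).

For finite $m$ there are $mM$ variables $\zeta_{jl}$ and $m-N+1$ equations. Hence
the $i$-th component of $X_m^0$ has dimension
\begin{equation}\label{dimension}
(m+1)r-\codim C_i+mM-(m-N+1)=(m+1)n-c_i,
\end{equation}
where $c_i=\codim C_i+M-N$.

{\bf Step 2}: The valuations.

Fix $i$ and write $w=w_i$, $v=v_i$. Let $B$ and $Q$ be the reduced coordinate rings
of $C_i$ and $\mathcal C_i$. Extend $w$ to $R[z]$ by
\[
\tilde w\Bigl(\sum_IP_Iz^I\Bigr)=\min_I\bigl(w(P_I)+|I|\bigr).
\]
The graded ring of $\tilde w$ is $\gr_w[z]$. Denote initial forms in it by $\ini$.
By Lemma \ref{gap} we have $w(f)>N$. Hence $\ini(F)=g$, and $\varphi_0=0$ in $B$.

The universal arc $R[z]\to Q[[t]]$ sends $P$ to a series of order at least
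$\tilde w(P)$. So it induces a homomorphism of graded rings
\[
\lambda:\gr_w[z]\longrightarrow Q[t],\qquad \lambda(z_j)=\zeta_{j0}t.
\]
We claim that $\ker\lambda=(g)$. We have $\lambda(g)=g_0t^N=0$. By the definition of
$w$, the restriction $\gr_w\to B[t]$ of $\lambda$ is injective. Treating each degree
in $z$ separately, we see that
\[
\gr_w\otimes_kk[z]/(g)\longrightarrow B[t]\otimes_kk[\zeta_0]/(g_0)
\]
is injective. The target embeds in $Q[t]$ by Lemma \ref{cone} (iii), which proves
the claim.

Let $h$ be a non-zero element of $R[z]/(F)$. Every representative $P$ of $h$
satisfies $\tilde w(P)\leq v(h)<\infty$. Choose one with $\tilde w(P)$ maximal. If we
had $\ini(P)=g\cdot\ini(P')$, then $P-FP'$ would be a representative of larger
value. So $\ini(P)\notin(g)$, and the claim gives $v(h)=\tilde w(P)$. Thus
\begin{equation}\label{max}
v(h)=\max\{\tilde w(P)\mid P\text{ represents }h\}.
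\end{equation}
It follows that the natural map $\gr_w[z]\to\gr_v$ is surjective. Its composite with
the embedding $\gr_v\to Q[t]$ given by leading terms is $\lambda$, so its kernel is
$(g)$.

The valuation $v_i$ restricts to $w_i$ by (ii). Hence $v_i\leq v_j$ implies
$w_i\leq w_j$, and the converse follows from (\ref{max}). This proves (iii).

{\bf Step 3}: The log discrepancies.

Let $E$ be a divisor over $X$ with center $0$, and take $\gamma_E$ and $e$ as in
Proposition \ref{formula}. For large $m$, let $S_m$ be the inverse image of
$\overline{\{\pi_{m-e}(\gamma_E)\}}$ in the space of $m$-jets of $\bA^{n+1}$. It is
closed and irreducible, and
\[
\dim S_m=(m-e+1)n-a_E-e+e(n+1)=(m+1)n-a_E.
\]
Over a field extension, its generic point is the truncation of an arc
$\gamma_E+t^{m-e+1}u(t)$. By Taylor's formula $F$ vanishes on this arc modulo
$t^{m+1}$, provided $m\geq2e$. Hence $S_m\subset X_m^0$, and (\ref{dimension}) gives
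\[
a_E\geq\min_ic_i\geq r+M-N=n+1-N\geq2.
\]
Since the singularity is isolated, it is terminal. This completes (i).

Assume now that $C$ is irreducible, so that $X_m^0$ is irreducible for
$N\leq m\leq\infty$. If $a_E=c_1$, then $S_m=X_m^0$ for all large $m$. Then every
truncation of $X_\infty^0$ lies in the closure of the corresponding truncation of
$\gamma_E$. So $\gamma_E$ is the generic point of $X_\infty^0$, and $E$ is the Nash
divisor.

Conversely, let $E$ be the Nash divisor. As $\pi_m(\gamma_E)\in X_m^0$, on a dense open
subset of $X_m^0$ some partial derivative of $F$ has order at most $e$. By Hensel's
lemma, a jet in this subset agrees modulo $t^{m-e+1}$ with an arc in
$X_\infty^0=\overline{\{\gamma_E\}}$. Hence $X_m^0\subset S_m$ and $a_E=c_1$. This proves
(iv).
\end{proof}

\begin{cor}\label{allvaluations}
Let $w$ be a divisorial valuation with center $0\in\bA^r$. In every sufficiently
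large dimension there is an isolated terminal factorial hypersurface singularity
with a Nash valuation $v$ such that $\gr_w$ is a retract of the graded $k$-algebra
$\gr_v$.
\end{cor}

\begin{proof}
Combine Lemma \ref{every} with Theorem \ref{universal}. The retraction sends every
$z_j$ to zero.
\end{proof}

\begin{cor}\label{nonminimal}
In every sufficiently large dimension there is an isolated terminal factorial
hypersurface singularity with a Nash valuation which is neither terminal nor
minimal.
\end{cor}

\begin{proof}
Let $q=y_1^4+y_2^4+y_3^4$ and $C=\{\alpha\in(\bA^3)_\infty^0\mid\ord_\alpha q\geq8\}$.
The subset $C_2=\{\alpha'(0)=0\}$ of $C$ is irreducible of codimension $6$. Its
complement in $C$ is irreducible of codimension $7$: it consists of the arcs
$\alpha$ for which $\alpha/t$ is, modulo $t^4$, a jet of the punctured cone $q=0$.
Let $C_1$ be the closure of this complement. By the codimensions,
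$C_2\not\subset C_1$. So $C_1$ and $C_2$ are the components of $C$, and
$w_2=2\ord_0$.

Choose a graded vector space complement of the ideal $(q)$. Write $P\in R$ as
$\sum_jq^jP_j$ with each $P_j$ in this complement. Then
$\ord_0P=\min_j(4j+\ord_0P_j)$. For the generic arc $\alpha$ of $C_1$, the point
$\alpha'(0)$ is generic on the cone, and the coefficient of $t^8$ in $\alpha^*q$ is
transcendental over $k(\alpha'(0))$. Therefore
\[
w_1(P)=\min_j(8j+\ord_0P_j)\leq w_2(P).
\]
By Theorem \ref{universal} we get $v_1\leq v_2$ with $v_1\neq v_2$, so $v_2$ is not
minimal. A terminal singularity has no terminal valuations.
\end{proof}

\section{A terminal singularity without a Nash model}

\noindent
Corollary \ref{allvaluations} alone does not rule out a Nash model, since several
Nash divisors might be extracted together. We therefore look for an irreducible
contact locus whose graded ring is not finitely generated.

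\begin{say}\label{T}
Let $T\subset\bP^{r-1}$ be a smooth irreducible closed subvariety of codimension at
least two, defined by forms $f_i$ of degrees $d_i$. Let $\widehat T\subset\bA$ be its
affine cone. The set
\begin{align*}
C_T&=\{\alpha\in\bA_\infty^0\mid\ord_\alpha f_i\geq d_i+1\text{ for all }i\}\\
&=\{\alpha\in\bA_\infty^0\mid\alpha'(0)\in\widehat T\}
\end{align*}
is an irreducible contact locus. Denote its valuation by $w_T$.

Let $\widetilde\bP\to\bP^{r-1}$ be the blow-up of $T$, with exceptional divisor $G$,
and let $H$ be the pull-back of a hyperplane. Put
\[
S=\bigoplus_{d\geq0,\ j\in\bZ}S_{d,j},\qquad S_{d,j}=H^0(\widetilde\bP,dH-jG).
\]
Thus $S_{d,j}$ is the space of forms of degree $d$ with $\ord_T\geq j$.
\end{say}

\begin{lem}\label{cox}
If $\gr_{w_T}$ is a finitely generated $k$-algebra, then so is $S$.
\end{lem}

\begin{proof}
The generic arc of $C_T$ is $t(x+tu(t))$, where $x$ is the generic point of
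$\widehat T$ and the coefficients of $u$ are indeterminates. Let $P_d$ be a non-zero
form of degree $d$ with $\ord_TP_d=j$. Along this arc it has order $d+j$, and its
leading coefficient is a non-zero form of degree $j$ in $u(0)$ over $k(x)$. Forms with
the same $d+j$ but different $d$ have different $j$, so their leading coefficients
cannot cancel. Hence
\[
w_T\Bigl(\sum_dP_d\Bigr)=\min_d(d+\ord_TP_d).
\]
It follows that
\[
\gr_{w_T}=\bigoplus_{d,j}S_{d,j}/S_{d,j+1}=S/\sigma S,
\]
where $\sigma\in S_{0,-1}$ is the constant $1$.

Lift a finite set of bihomogeneous generators of $S/\sigma S$ to $S$. Since
$S_{d,j}=0$ for $j>d$, descending induction on $j$ shows that these lifts and
$\sigma$ generate $S$.
\end{proof}

\begin{lem}[cf.\ \cite{cutkosky}, \cite{CEL}]\label{nonfg}
There is a smooth irreducible curve $T\subset\bP^8$ such that $\gr_{w_T}$ is not
finitely generated.
\end{lem}

\begin{proof}
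Let $A$ be the product of an elliptic curve with itself, with fibers $F_1,F_2$ of the
two projections and diagonal $\Delta$. Embed $A$ in $\bP^8$ by $3(F_1+F_2)$. Choose
$d_0$ so that the ideal sheaf of $A$ is generated by forms of degree $d_0$.

A real divisor class on $A$ is nef if and only if its square and its degree are
non-negative. The divisor $D=F_1+\Delta$ is ample, with $D^2=2$ and
$D\cdot(F_1+F_2)=3$. So $\theta(F_1+F_2)-D$ is nef exactly when
$\theta\geq(3+\sqrt5)/2$. Take a smooth irreducible curve $T\in|\ell D|$, where
$\ell\geq 3$ is so large that
\[
\tau:=\ell(3+\sqrt5)/6>d_0.
\]

We claim that $xH-G$ is nef on $\widetilde\bP$ if and only if $x\geq\tau$. The strict
transform $\widetilde A$ of $A$ is isomorphic to $A$, and $xH-G$ restricts to
$3x(F_1+F_2)-\ell D$ on it. This restriction is nef exactly when $x\geq\tau$. The
forms of degree $d_0$ vanishing on $A$ give sections of $d_0H-G$ whose common zero set
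is $\widetilde A$. Hence, for $x\geq d_0$, the class $xH-G$ is non-negative on every
curve not contained in $\widetilde A$. The claim follows. As $H$ is nef and
$\widetilde\bP$ has Picard number two, $xH-G$ is ample for $x>\tau$.

Suppose that $S$ has finitely many bihomogeneous generators. For a point
$p\in\widetilde\bP$, let $\Sigma_p\subset\bQ^2$ be the cone spanned by the bidegrees of
those generators which, as sections, do not vanish at $p$. For rational $x>0$, some
multiple of $xH-G$ has a section not vanishing at $p$ if and only if
$(x,1)\in\Sigma_p$. There are only finitely many cones $\Sigma_p$. So the condition that
$xH-G$ be semiample is given by finitely many linear inequalities in $x$ with
rational coefficients. But it holds for all rational $x>\tau$ and for no $x<\tau$,
and $\tau$ is irrational. This contradiction and Lemma \ref{cox} prove the assertion.
\end{proof}

\begin{lem}\label{extraction}
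Let $(X,0)$ be a factorial singularity and $E$ a divisor over $X$ with center $0$.
Suppose that there is a proper birational morphism $\psi:Y\to\Spec\cO_{X,0}$ from a
normal scheme whose only exceptional prime divisor is $E$. Then $\gr_{\ord_E}$ is a
finitely generated $k$-algebra.
\end{lem}

\begin{proof}
By van der Waerden's purity theorem the exceptional locus of $\psi$ is $E$. The closed
fiber is connected, so it is $E$ as well.

Let $U$ be an affine open neighborhood of a point of $E$. Since $Y$ is not affine,
$Y\setminus U$ is non-empty. It is a divisor $D$, and $E$ is not a component of $D$. By
factoriality, $\psi(D)$ is defined by a non-unit $h\in\cO_{X,0}$. Then
$\operatorname{div}_Y(h)=D+aE$ with $a>0$, so $aE$ is principal on $U$.

Finitely many such $U$ cover $Y$. Therefore $-bE$ is Cartier for some $b>0$, and it has
sections whose non-vanishing loci form an affine cover of $Y$. In other words $-bE$ is
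ample. It follows that
\[
\bigoplus_{i\geq0}H^0(Y,\cO_Y(-iE))=\bigoplus_{i\geq0}\mathfrak a_i(\ord_E)
\]
is a finitely generated $\cO_{X,0}$-algebra. The ring $\gr_{\ord_E}$ is a quotient of it
on which $\cO_{X,0}$ acts through $k$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For every sufficiently large $n$ there is an $n$-dimensional isolated terminal factorial
hypersurface singularity $(X,0)$ with the following properties.
\begin{enumerate}
\item[(i)]
The space of arcs through $0$ is irreducible, so there is exactly one Nash divisor $E$.
\item[(ii)]
The ring $\gr_{\ord_E}$ is not finitely generated, and $(X,0)$ has no Nash model.
\item[(iii)]
The divisor $E$ is the only one computing $\mld(0;X)$.
\item[(iv)]
There is no effective $\mathbb R$-divisor $\Gamma$ such that $(X,\Gamma)$ is log
canonical at $0$ and $E$ has log discrepancy zero with respect to $(X,\Gamma)$.
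\end{enumerate}
Moreover, $n-\mld(0;X)$ can be taken independent of $n$.
\end{thm}

\begin{proof}
Apply Theorem \ref{universal} to the contact locus $C_T$, where $T$ is the curve of
Lemma \ref{nonfg}. Since $C_T$ is irreducible, we obtain (i), (iii) and the last
assertion. The ring $\gr_{w_T}$ is a quotient of $\gr_{\ord_E}$, so the latter is not
finitely generated. By Lemma \ref{extraction} there is no Nash model, which proves (ii).

Suppose that $\Gamma$ as in (iv) exists. For small $\varepsilon>0$ the pair
$(X,(1-\varepsilon)\Gamma)$ is klt near $0$, and $E$ has log discrepancy
$\varepsilon a_E<1$ with respect to it. By \cite[Corollary 1.4.3]{BCHM}, an exceptional
divisor of log discrepancy at most one over a klt pair is the only exceptional divisor
of some projective birational morphism from a normal variety. This would give a Nash
model, contrary to (ii).
\end{proof}

\begin{rem}
Over $\bC$ the Nash valuation can even be given irrational volume. Here
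\[
\vol(v)=\lim_{i\to\infty}\frac{\dim_\bC\cO_{X,0}/\mathfrak a_i(v)}{i^n/n!}.
\]
By Theorem \ref{universal} (iii), the Hilbert series of $\gr_{v_i}$ in a variable $u$
is that of $\gr_{w_i}$ multiplied by $(1-u^N)/(1-u)^M$. Hence
$\vol(v_i)=N\vol(w_i)$. K\"uronya \cite{kuronya} constructed a smooth curve
$T\subset\bP^3$ for which $\vol(w_T)$ is irrational. A finitely generated graded ring
gives a rational volume, so Theorem \ref{main} also holds with this curve in place of
the one in Lemma \ref{nonfg}.
\end{rem}

\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\end{document}
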